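\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\Ebb}{\mathbb{E}}
\newcommand{\Pbb}{\mathbb{P}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Vcal}{\mathcal{V}}
\newcommand{\Zcal}{\mathcal{Z}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\RK}{R_{\mathsf{K}}}
\newcommand{\RL}{R_{\mathsf{L}}}
\newcommand{\dE}{d_{\mathsf{E}}}
\newcommand{\dB}{d_{\mathsf{B}}}
\newcommand{\KL}{\mathsf{KL}}

\begin{document}

\title{List Secrecy of Uncoded Schemes: A Counting Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the inner bound of Yu, Li, and Li for the Shannon cipher broadcast system under list secrecy. In their scheme, the key selects a random permutation of the source, which is then sent uncoded. For finite alphabets, the proof consists of one binomial tail bound and one count of sequences. The tail bound involves neither the source nor the distortion measure, and the two terms of the secrecy bound come out of the count by the chain rule for mutual information. The argument also shows that the wiretapper's success probability decays exponentially, and that a single sequence of codebooks serves all sources, channels, and distortion measures. The results for countable alphabets and for scalar and vector Gaussian communication are then reduced to the finite case, with no tail conditions in the countable case. The orthogonal-transform based scheme is covered as well, because a uniformly random orthogonal matrix contains a uniformly random permutation as a factor.
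\end{abstract}

\section{Introduction}

The study of communication protected by a shared key goes back to Shannon \cite{Shannon}. For a wiretapper who is content with an approximation of the source, Schieler and Cuff \cite{Schieler} introduced \emph{list secrecy}: the wiretapper outputs exponentially many guesses and succeeds if one of them is close to the source. They solved the problem for a noiseless channel, and Yu, Li, and Li \cite{Yu-SC} studied it for noisy channels. In a related line of work, Weinberger and Merhav \cite{Weinberger} and Issa and Wagner \cite{Issa} found the best exponent of the probability that a single guess succeeds, using digital codes over a noiseless channel.

Permutations have been used to build channel codes \cite{AhlswedeDueck} and digital ciphers \cite{Kang}. Yu, Li, and Li \cite{Yu} combined them with uncoded transmission over a wiretap broadcast channel. Their main theorem \cite[Thm.~1]{Yu} says that permuting the source according to a key of rate $\RK$ costs the legitimate users nothing, and defeats every list of rate below
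\begin{equation}
R^{*}(D_0)\triangleq\min\bigl\{\RK+R_{S|Z}(D_0),\,R_{S}(D_0)\bigr\}.\label{eq:Rstar}
\end{equation}
Here $D_0$ is the wiretapper's target distortion, and $R_{S|Z}$ and $R_S$ are the rate-distortion functions of the source with and without the wiretapper's observation.

The proof in \cite{Yu}, which is the only one we know of, follows the outline of \cite{Schieler}. It attaches to each key the posterior probability of a distortion ball, restricted to a typical set. The maximum of this random variable is bounded by one lemma of \cite{Schieler}. Its mean is bounded by a second lemma of \cite{Schieler}, carried over to type classes by a reverse Pinsker inequality. A Chernoff bound then combines the two estimates. The extensions to infinite alphabets \cite[Thms.~2, 5, 6, 11]{Yu} repeat the argument with a new notion of typicality, $\mathsf{d}$-tilted information, and estimates of spherical caps.

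\subsection{Contributions}

The point of this paper is that distortion balls need not be estimated at all. Our contributions are as follows.
\begin{enumerate}
\item We prove \cite[Thm.~1]{Yu}, for the same scheme, by counting. The only property required of the codebook is that few keys bring a given guess into a given joint type with a given observation (Lemma~\ref{lem:codebook}). The rest is a product of four counts and the chain rule (Appendix~\ref{app:finite}). No typical set or rate-distortion lemma is used, and we obtain an explicit bound at every blocklength.
\item We deduce the four extensions from the finite case. The source may have any alphabet, and the entropy and tail conditions of \cite[Thm.~2]{Yu} are dropped.
\end{enumerate}

Several ingredients come from earlier work. A union bound over all guesses, paid for by a superexponential tail estimate, is used in \cite{Schieler,Yu} and goes back at least to Ahlswede \cite{Ahlswede}. We keep this step, but apply it to indicators. Lemma~\ref{lem:codebook} is the analogue for permutations of a codebook property of Csisz\'ar and Narayan \cite[Lem.~3]{CN}. Counting source sequences by their joint type with the observation and the guess is the method of Issa and Wagner \cite{Issa}, whose analysis of key-indexed digital codes is the closest to ours in technique. Codes that do not depend on the source statistics appear in \cite{Weinberger,Issa}. Finally, the treatment of continuous observations is a variant of the channel upgrading of Pereg and Tal \cite{Pereg}. None of these results is assumed below.

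Section~\ref{sec:problem} states the problem. Sections~\ref{sec:discrete} and~\ref{sec:gauss} treat discrete and Gaussian communication, and Section~\ref{sec:conclusion} concludes. The theorems are proved in the appendices.

\section{Problem Formulation}\label{sec:problem}

\subsection{Problem setup}

A sender observes a sequence $S^n$ drawn i.i.d.\ from $P_S$. It shares with two legitimate users a key $K$, independent of $S^n$ and uniform on $[M]\triangleq\{1,\dots,M\}$, where $M=\lfloor2^{n\RK}\rfloor\ge2^{n\RK-1}$. A code maps $(S^n,K)$, possibly at random, to the input $X^n$ of a memoryless channel $P_{Y_1Y_2Z|X}$, and maps $(Y_i^n,K)$ to a reconstruction $\widehat S_i^n$ for $i=1,2$. The wiretapper knows the code, observes $Z^n$, and outputs a list $\Lcal(Z^n)\subseteq\Vcal^n$. We write $|\Lcal|$ for the largest size of this list. The distortion measures $\dB$ and $\dE$ take values in $[0,\infty)$ and are extended to sequences by averaging. All maps are measurable and logarithms are to base 2.

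\begin{defn}[\cite{Yu}]\label{def:ach}
The admissible region $\Rcal$ consists of the tuples $(\RK,\RL,D_0,D_1,D_2)$ for which some sequence of codes satisfies, for every $\epsilon>0$:\\
1) Distortion constraint: $\Pbb[\dB(S^n,\widehat S_i^n)\le D_i+\epsilon]\to1$ for $i=1,2$;\\
2) Secrecy constraint: $\Pbb[\min_{v^n\in\Lcal_n(Z^n)}\dE(S^n,v^n)\ge D_0-\epsilon]\to1$ for all lists with $\limsup_n\frac1n\log|\Lcal_n|\le\RL-\epsilon$.
\end{defn}

For a fixed code, the wiretapper's best success probability is
\begin{equation}
p_n(R,D)\triangleq\sup_{|\Lcal|\le2^{nR}}\Pbb\bigl[\dE(S^n,v^n)\le D\text{ for some }v^n\in\Lcal(Z^n)\bigr].
\end{equation}
The secrecy constraint holds if $p_n(R,D)\to0$ for all $R<\RL$ and $D<D_0$. This also covers the henchman formulation of \cite{Schieler,Yu}, since the reconstructions that a helper of rate $R$ can point to form a list of size at most $2^{nR}$.

\subsection{Types}

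Let $T_{a^n}$ be the type of $a^n$, and let $\KL$ denote relative entropy. We use three elementary facts about a finite alphabet $\mathcal A$ \cite[Ch.~2]{CK}.
\begin{enumerate}
\item[(T1)] Sequences in $\mathcal A^n$ have at most $(n+1)^{|\mathcal A|}$ types.
\item[(T2)] The number of sequences of a type $Q$ lies between $(n+1)^{-|\mathcal A|}2^{nH(Q)}$ and $2^{nH(Q)}$. For a joint type $Q$ and a fixed $b^n$, at most $2^{nH_Q(A|B)}$ sequences $a^n$ satisfy $T_{a^nb^n}=Q$.
\item[(T3)] Under the i.i.d.\ law $P$, each sequence of type $Q$ has probability $2^{-n(H(Q)+\KL(Q\|P))}$. Together these sequences have probability at most $2^{-n\KL(Q\|P)}$.
\end{enumerate}

\section{Discrete Communication}\label{sec:discrete}

\subsection{Permutation based Scheme (Finite Alphabets)}

We recall the scheme of \cite{Yu}. Fix a channel $P_{X|S}$ and maps $\widehat s_1(y_1),\widehat s_2(y_2)$.

\emph{Codebook Generation:} Draw $M$ independent uniform permutations $\Psi_1,\dots,\Psi_M$ of the $n$ coordinates, and make them public.

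\emph{Encoding:} Pass $U^n\triangleq\Psi_K(S^n)$ through $P_{X|S}$, symbol by symbol.

\emph{Decoding (for Legitimate Users):} Apply $\widehat s_i$ to each symbol of $Y_i^n$, and then apply $\Psi_K^{-1}$.

Let $(S,X,Y_1,Y_2,Z)\sim P_SP_{X|S}P_{Y_1Y_2Z|X}$. Permuting an i.i.d.\ sequence does not change its law. So, for every fixed codebook,
\begin{equation}
(U_t,X_t,Y_{1,t},Y_{2,t},Z_t)_{t=1}^n\text{ are i.i.d.\ copies of }(S,X,Y_1,Y_2,Z),\text{ independent of }K.\label{eq:iid}
\end{equation}
Permuting two sequences together does not change their distortion, so
\begin{equation}
\dB(S^n,\widehat S_i^n)=\frac1n\sum_{t=1}^n\dB(U_t,\widehat s_i(Y_{i,t})),\qquad\dE(S^n,v^n)=\dE(U^n,\Psi_K(v^n)).\label{eq:inv}
\end{equation}

We need one property of the codebook. For $z^n\in\Zcal^n$, $v^n\in\Vcal^n$, and a joint type $Q$ on $\Zcal\times\Vcal$, let $N(z^n,v^n,Q)$ be the number of keys $k$ for which $(z^n,\Psi_k(v^n))$ has type $Q$.

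\begin{lem}\label{lem:codebook}
Let $\Zcal$ and $\Vcal$ be finite. With probability at least $1-2^{-n^2+O(n)}$, the codebook satisfies
\begin{equation}
N(z^n,v^n,Q)\le n^2+2M(n+1)^{|\Vcal|}2^{-nI_Q(Z;V)}\quad\text{for all }z^n,v^n,Q.\label{eq:good}
\end{equation}
\end{lem}

\begin{IEEEproof}
Fix $z^n,v^n,Q$. We may assume that $v^n$ has type $Q_V$, since otherwise $N=0$. Each $\Psi_k(v^n)$ is uniform on the sequences of type $Q_V$. By (T2), each key is therefore counted with probability at most $p\triangleq(n+1)^{|\Vcal|}2^{-nI_Q(Z;V)}$, independently of the others. Hence $\Ebb\,2^N\le(1+p)^M\le2^{2Mp}$, and Markov's inequality gives $\Pbb[N>n^2+2Mp]\le2^{-n^2}$. There are $2^{O(n)}$ triples $(z^n,v^n,Q)$.
\end{IEEEproof}

Call a sequence of codebooks \emph{good} if, for each pair of finite alphabet sizes, \eqref{eq:good} holds for all large $n$. By the Borel--Cantelli lemma, the random sequence of codebooks is good almost surely.

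To state the main theorem, let
\begin{equation}
R_S(D)\triangleq\inf_{P_{V|S}:\,\Ebb\dE(S,V)\le D}I(S;V),\qquad
R_{S|Z}(D)\triangleq\inf_{P_{V|SZ}:\,\Ebb\dE(S,V)\le D}I(S;V|Z),\label{eq:rd}
\end{equation}
with $\inf\emptyset=\infty$. With $R^*$ as in \eqref{eq:Rstar}, the inner bound of \cite{Yu} is
\begin{equation}
\Rcal^{\mathsf{(i)}}\triangleq\bigcup_{P_{X|S},\,\widehat s_1,\,\widehat s_2}\left\{\begin{array}{l}(\RK,\RL,D_0,D_1,D_2):\\ D_i\ge\Ebb\dB(S,\widehat s_i(Y_i)),\ i=1,2,\\ \RL\le R^*(D_0)\end{array}\right\}.
\end{equation}
For a distribution $Q$ on $\Scal\times\Zcal\times\Vcal$, put $J(Q)\triangleq\min\{\RK+I_Q(S;V|Z),\,I_Q(S;V)\}$. With $[x]^+=\max\{x,0\}$, let
\begin{equation}
F(R,D)\triangleq\inf_{Q:\,\Ebb_Q\dE(S,V)\le D}\bigl\{\KL(Q_{SZ}\|P_{SZ})+[J(Q)-R]^+\bigr\}.\label{eq:F}
\end{equation}
The following theorem contains \cite[Thm.~1]{Yu}. It is proved in Appendix~\ref{app:finite}.

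\begin{thm}[Permutation based Scheme for Finite Alphabets]\label{thm:finite}
Let the alphabets be finite. For every codebook satisfying \eqref{eq:good},
\begin{equation}
p_n(R,D)\le4(n+1)^{|\Scal||\Zcal||\Vcal|+|\Vcal|+2}\,2^{-nF(R,D)},\label{eq:main}
\end{equation}
and $F(R,D)>0$ whenever $R<R^*(D)$. The scheme achieves all of $\Rcal^{\mathsf{(i)}}$ with any good sequence of codebooks. In particular, $\Rcal^{\mathsf{(i)}}\subseteq\Rcal$.
\end{thm}

\begin{rem}
The count behind \eqref{eq:main} has a simple reading. A guess narrows down the key by $\min\{\RK,I_Q(Z;V)\}$ bits per symbol. Once the key is known, it narrows down the source by a further $I_Q(S;V|Z)$ bits per symbol. The list rate has to pay for the sum, which is at least $J(Q)$ by the chain rule.
\end{rem}

\subsection{Permutation based Scheme (More General Alphabets)}

Case (a) of the next theorem contains \cite[Thm.~2]{Yu}, where $\Scal$ is countable, $H(S)$ is finite, and $P_S$ obeys three tail conditions. The proof, in Appendix~\ref{app:general}, is a reduction to Theorem~\ref{thm:finite}.

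\begin{thm}[Permutation based Scheme for More General Alphabets]\label{thm:general}
Let the channel alphabets and the reconstruction alphabets of the legitimate users be arbitrary. Suppose that either
\begin{enumerate}
\item[(a)] $\Vcal$ is finite and $\Scal$ is arbitrary, or
\item[(b)] $\Scal=\Vcal=\mathbb R^m$, $\dE(s,v)=\|s-v\|^2$, and $\Ebb\|S\|^2<\infty$.
\end{enumerate}
Then the scheme achieves all of $\Rcal^{\mathsf{(i)}}$ with any good sequence of codebooks.\footnote{If the infimum of $\Ebb\dB(S,\widehat s_i(Y_i))$ over $\widehat s_i$ is not attained, it is still achievable: let $\widehat s_i$ approach it slowly as $n$ grows. The decoders have no effect on secrecy.}
\end{thm}

\section{Scalar and Vector Gaussian Communication}\label{sec:gauss}

Let $S\in\mathbb R^m$ have independent components $S_j\sim\mathcal N(0,\lambda_j)$. The scalar case is $m=1$. The outputs $Z$, $Y_1$, $Y_2$ are obtained by adding to $X$ Gaussian noise with independent components of variances $N_{0,j}$, $N_{1,j}$, $N_{2,j}$, respectively. Both distortion measures are the squared Euclidean distance. Definition~\ref{def:ach} now includes the power constraint $\Pbb[\frac1n\sum_t\|X_t\|^2\le P+\epsilon]\to1$.

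\subsection{Permutation based Scheme}

Choose powers $P_j\ge0$ with $\sum_jP_j\le P$, and use the linear maps
\begin{equation}
x_j=\sqrt{P_j/\lambda_j}\;s_j,\qquad\widehat s_{i,j}=\frac{\sqrt{\lambda_jP_j}}{P_j+N_{i,j}}\;y_{i,j}.\label{eq:linear}
\end{equation}
For variances $a=(a_1,\dots,a_m)$, define $G(a,D)\triangleq\sum_j\frac12[\log(a_j/\theta)]^+$, where $\theta$ solves $\sum_j\min\{\theta,a_j\}=D$, and set $G(a,D)=0$ if $D\ge\sum_ja_j$. This is the rate-distortion function of independent Gaussians with variances $a_j$ \cite[Thm.~10.3.3]{CT}. The next theorem is \cite[Thm.~5]{Yu} together with the first half of \cite[Thm.~11]{Yu}. It is proved in Appendix~\ref{app:gauss}.

\begin{thm}[Permutation based Scheme]\label{thm:gauss}
Let $\sigma_j^2\triangleq\lambda_jN_{0,j}/(P_j+N_{0,j})$. With any good sequence of codebooks, the scheme achieves every tuple satisfying
\begin{equation}
D_i\ge\sum_{j=1}^m\frac{\lambda_jN_{i,j}}{P_j+N_{i,j}},\ i=1,2,\qquad\RL\le\min\bigl\{\RK+G(\sigma^2,D_0),\,G(\lambda,D_0)\bigr\}.\label{eq:gauss}
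\end{equation}
\end{thm}

\subsection{Orthogonal-Transform based Scheme}

The second scheme of \cite{Yu} draws independent Haar-distributed $n\times n$ orthogonal matrices $\Psi_{j,k}$, for $j\in[m]$ and $k\in[M]$. The sender forms $U_j^n=\Psi_{j,K}S_j^n$, the maps \eqref{eq:linear} are applied as before, and the users undo the transform with $\Psi_{j,K}^T$. The next theorem is \cite[Thm.~6]{Yu} together with the second half of \cite[Thm.~11]{Yu}. It is proved in Appendix~\ref{app:orth}.

\begin{thm}[Orthogonal-Transform based Scheme]\label{thm:orth}
Each tuple satisfying \eqref{eq:gauss} is achieved by this scheme with almost every sequence of codebooks.
\end{thm}

\section{Concluding Remarks}\label{sec:conclusion}

We derived the secrecy of the permutation based scheme from property \eqref{eq:good}, which mentions only the codebook and two finite alphabets. The source, the channel, and the distortion measure enter afterwards, in the count. This order is what makes one sequence of codebooks work for all of them, and it lets infinite alphabets be handled by quantization outside the random coding argument. We have not revisited the outer bounds of \cite{Yu}.

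\appendices

\section{Proof of Theorem \ref{thm:finite}}\label{app:finite}

Fix a list with $|\Lcal|\le2^{nR}$. For a joint type $Q$ on $\Scal\times\Zcal\times\Vcal$, let $\pi(Q)$ be the probability that $(U^n,Z^n,\Psi_K(v^n))$ has type $Q$ for some $v^n\in\Lcal(Z^n)$. By \eqref{eq:inv}, the success probability is at most the sum of $\pi(Q)$ over the types with $\Ebb_Q\dE(S,V)\le D$.

Write $\Delta=\KL(Q_{SZ}\|P_{SZ})$. We count the outcomes $(z^n,k,u^n)$ that contribute to $\pi(Q)$, choosing $z^n$, $v^n$, $k$, $u^n$ in this order. By (T2), there are at most
\begin{itemize}
\item $2^{nH_Q(Z)}$ choices of $z^n$,
\item $2^{nR}$ choices of $v^n\in\Lcal(z^n)$,
\item $N(z^n,v^n,Q_{ZV})$ choices of $k$,
\item $2^{nH_Q(S|ZV)}$ choices of $u^n$.
\end{itemize}
By \eqref{eq:iid} and (T3), each outcome has probability $M^{-1}2^{-n(H_Q(SZ)+\Delta)}$. Multiplying, and using \eqref{eq:good} and $H(SZ)-H(Z)-H(S|ZV)=I(S;V|Z)$, we get
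\begin{align}
\pi(Q)&\le2(n+1)^{|\Vcal|+2}\,2^{n(R-\Delta)}\bigl(2^{-n\RK}+2^{-nI_Q(Z;V)}\bigr)2^{-nI_Q(S;V|Z)}\\
&\le4(n+1)^{|\Vcal|+2}\,2^{-n(\Delta+J(Q)-R)},\label{eq:chain}
\end{align}
where \eqref{eq:chain} holds because $I_Q(Z;V)+I_Q(S;V|Z)=I_Q(SZ;V)\ge I_Q(S;V)$. Also $\pi(Q)\le2^{-n\Delta}$ by (T3). Taking the smaller of the two bounds and summing over $Q$ with (T1) gives \eqref{eq:main}.

The objective in \eqref{eq:F} is nonnegative and lower semicontinuous on a compact set. So if $F(R,D)=0$, some feasible $Q$ has $Q_{SZ}=P_{SZ}$ and $J(Q)\le R$. Then $Q_{V|S}$ and $Q_{V|SZ}$ are feasible in \eqref{eq:rd}, and hence $R^*(D)\le J(Q)\le R$. Thus $F(R,D)>0$ whenever $R<R^*(D)$.

For a tuple in $\Rcal^{\mathsf{(i)}}$ and a good sequence of codebooks, it follows that $p_n(R,D_0)\to0$ for every $R<\RL$, which gives the secrecy constraint. The distortion constraint follows from \eqref{eq:iid}, \eqref{eq:inv}, and the law of large numbers. \hfill$\blacksquare$

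\section{Proof of Theorem \ref{thm:general}}\label{app:general}

The distortion constraint follows as before. Fix $0\le D<D_0$ and $R<R^*(D_0)$. We show that $p_n(R,D)\to0$.

\emph{Step 1: Quantizing the source and the guess.} We find maps $q$ on $\Scal$ and $r$ on $\Vcal$ with finite ranges, a distortion measure $\bar d$, and a level $\bar D$ with two properties. With the maps applied symbol by symbol,
\begin{equation}
\dE(s^n,v^n)\le D\ \Longrightarrow\ \bar d(q(s^n),r(v^n))\le\bar D,\label{eq:q1}
\end{equation}
and, with $\bar S=q(S)$ and rate-distortion functions taken under $\bar d$,
\begin{equation}
R<\min\bigl\{\RK+R_{\bar S|Z}(\bar D),\,R_{\bar S}(\bar D)\bigr\}.\label{eq:q2}
\end{equation}
Let $\ell$ be a large integer. We bound $R_{\bar S|Z}(\bar D)$ below; deleting $Z$ gives the same bound for $R_{\bar S}(\bar D)$.

In case (a), let $d_*(s)=\min_v\dE(s,v)$. If $\Ebb d_*(S)=\infty$, then $p_n(R,D)\le\Pbb[\frac1n\sum_td_*(S_t)\le D]\to0$ and we are done. Otherwise let $q(s)$ be the vector with entries $\lfloor\ell\min\{\dE(s,v),\ell\}\rfloor/\ell$, $v\in\Vcal$, and let $\bar d(q(s),v)$ be its $v$th entry. With $r$ the identity and $\bar D=D$, \eqref{eq:q1} holds.

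Take any test channel $P_{V|\bar SZ}$ with $\Ebb\bar d(\bar S,V)\le D$. The event $B=\{\max_v\dE(S,v)>\ell\}$ has probability tending to 0 as $\ell\to\infty$. Let $V'$ equal $V$ outside $B$ and minimize $\dE(S,\cdot)$ on $B$. For large $\ell$,
\[
\Ebb\dE(S,V')\le D+1/\ell+\Ebb[d_*(S)1_B]\le D_0,
\]
and so $R_{S|Z}(D_0)\le I(S;V'|Z)\le I(\bar S;V|Z)+H(V'|V)$. By Fano's inequality, $H(V'|V)\to0$ as $\ell\to\infty$, uniformly in the test channel. This gives \eqref{eq:q2} for large $\ell$.

In case (b), let $q=r$ clip each coordinate to $[-\ell,\ell]$ and round it to the nearest multiple of $1/\ell$, and let $\bar d=\dE$. Since $\|q(s)-q(v)\|\le\|s-v\|+\sqrt m/\ell$, Minkowski's inequality gives \eqref{eq:q1} with $\sqrt{\bar D}=\sqrt D+\sqrt m/\ell$. Any test channel $P_{V|\bar SZ}$ with distortion at most $\bar D$ satisfies
\[
(\Ebb\|S-V\|^2)^{1/2}\le\sqrt{\bar D}+(\Ebb\|S-\bar S\|^2)^{1/2}\le\sqrt{D_0}
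\]
for large $\ell$, by dominated convergence. As $I(S;V|Z)=I(\bar S;V|Z)$, we get $R_{\bar S|Z}(\bar D)\ge R_{S|Z}(D_0)$, and \eqref{eq:q2} follows.

\emph{Step 2: Upgrading the observation.} As in \cite{Pereg}, we round the posterior and occasionally reveal the source symbol. For a large integer $h$, let $w_z$ be the vector with entries $w_z(s)=\lfloor hP_{\bar S|Z}(s|z)\rfloor/h$. Given $(\bar S,Z)=(s,z)$, let $\bar Z$ be the vector $w_z$ with probability $w_z(s)/P_{\bar S|Z}(s|z)$, and a label naming $s$ otherwise. Then $\bar Z$ takes finitely many values. Given $(Z,\bar Z)$, the law of $\bar S$ is proportional to $\bar Z$ if $\bar Z$ is a vector, and is the point mass named by $\bar Z$ if it is a label. Hence $\bar S\to\bar Z\to Z$ is a Markov chain, and every test channel $P_{V|\bar S\bar Z}$ satisfies
\[
I(\bar S;V|Z)\le H(\bar Z|Z)+I(\bar S;V|\bar ZZ)=H(\bar Z|Z)+I(\bar S;V|\bar Z).
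\]
Given $Z=z$, the variable $\bar Z$ equals $w_z$ except with probability at most $|q(\Scal)|/h$, and has at most $|q(\Scal)|$ other values. So $H(\bar Z|Z)\to0$ as $h\to\infty$, and for large $h$, \eqref{eq:q2} remains true with $\bar Z$ in place of $Z$.

\emph{Step 3: Applying the finite case.} Let $\bar U^n=q(U^n)$, and generate each $\bar Z_t$ independently from $(\bar U_t,Z_t)$ as in Step 2. Then $(\bar U^n,\bar Z^n)$ is i.i.d.\ and independent of $K$. Symbolwise maps commute with permutations. So by \eqref{eq:inv} and \eqref{eq:q1}, success implies that
\[
\bar d\bigl(\bar U^n,\Psi_K(r(v^n))\bigr)\le\bar D\quad\text{for some }v^n\in\Lcal(Z^n).
\]
Given $\bar Z^n$, the list $\Lcal(Z^n)$ is independent of $(K,\bar U^n)$. It therefore does no better than the best list of the same size that depends on $\bar Z^n$ alone. The success probability of that list tends to 0 by Theorem~\ref{thm:finite}, applied to $(\bar S,\bar Z)$ and $\bar d$. \hfill$\blacksquare$

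\section{Proof of Theorem \ref{thm:gauss}}\label{app:gauss}

The maps \eqref{eq:linear} have the mean squared errors shown in \eqref{eq:gauss}, and the power constraint follows from \eqref{eq:iid} and the law of large numbers. We have $R_S(D_0)=G(\lambda,D_0)$. The residual $W=S-\Ebb[S|Z]$ is independent of $Z$ and has independent Gaussian components of variances $\sigma_j^2$. For any $V$ with $\Ebb\|S-V\|^2\le D_0$,
\[
I(S;V|Z)=I(W;VZ)\ge I\bigl(W;V-\Ebb[S|Z]\bigr)\ge G(\sigma^2,D_0).
\]
Thus \eqref{eq:gauss} implies $\RL\le R^*(D_0)$, and Theorem~\ref{thm:general}(b) applies. \hfill$\blacksquare$

\section{Proof of Theorem \ref{thm:orth}}\label{app:orth}

We use the fact that the finite-alphabet argument allows the guess to depend on the key.

\begin{lem}\label{lem:keydep}
Let $\Scal,\Zcal,\Vcal$ be finite, and let $(U^n,Z^n)$ be i.i.d.\ $P_{SZ}$ and independent of $K$. Fix a set $\Fcal$ of size $2^{O(n)}$ and maps $\phi_k:\Fcal\to\Vcal^n$, $k\in[M]$. Then, with probability at least $1-2^{-n^2+O(n)}$, independent uniform permutations $\Pi_1,\dots,\Pi_M$ have the following property. For every list of at most $2^{nR}$ elements of $\Fcal$, the probability that $\dE(U^n,\Pi_K(\phi_K(f)))\le D$ for some $f\in\Lcal(Z^n)$ is at most the right side of \eqref{eq:main}.
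\end{lem}

\begin{IEEEproof}
In Lemma~\ref{lem:codebook} and Appendix~\ref{app:finite}, replace $v^n$ by $f$ and $\Psi_k(v^n)$ by $\Pi_k(\phi_k(f))$. The keys are still counted independently, each with probability at most $p$, and there are still $2^{O(n)}$ triples $(z^n,f,Q)$. So \eqref{eq:good} holds with the stated probability. The count in Appendix~\ref{app:finite} is unchanged.
\end{IEEEproof}

Write $\Psi_k$ for the map that applies $\Psi_{j,k}$ to the $j$th component sequence, for each $j$. Orthogonal maps preserve i.i.d.\ centered Gaussian laws and Euclidean distance. So \eqref{eq:iid} and \eqref{eq:inv} hold, and they give the distortion and power constraints.

By the invariance of Haar measure, we may generate the codebook as $\Psi_{j,k}=\Pi_kO_{j,k}$, where the $O_{j,k}$ are Haar matrices, the $\Pi_k$ are uniform permutation matrices, and all are independent. Condition on the $O_{j,k}$, and write $\Psi_k=\Pi_kO_k$.

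Fix $R<\RL$ and $0\le D<D'<D_0$. By Appendix~\ref{app:gauss}, $R<R^*(D_0)$. With probability tending to 1, we have $\|S^n\|^2\le n(1+\sum_j\lambda_j)$. In that case every successful guess lies in the ball of radius $c\sqrt n$ in $\mathbb R^{mn}$, where $c=(1+\sum_j\lambda_j)^{1/2}+\sqrt D$. Let $\delta=\sqrt{D'}-\sqrt D$. By comparing volumes, a maximal $\delta\sqrt n$-separated subset $\Fcal$ of this ball has at most $(1+2c/\delta)^{mn}$ points. Moving each guess to its nearest point of $\Fcal$ turns success at level $D$ into success at level $D'$. It therefore suffices to treat lists in $\Fcal$ at level $D'$.

Apply Steps 1 and 2 of Appendix~\ref{app:general}, case (b), with $D'$ in place of $D$, and put $\phi_k(f)=q(O_kf)$. By \eqref{eq:inv} and \eqref{eq:q1}, success implies that $\bar d(\bar U^n,\Pi_K(\phi_K(f)))\le\bar D$ for some $f$ in the list. As in Step 3, we may take the list to depend on $\bar Z^n$ alone. Lemma~\ref{lem:keydep}, the positivity of $F$, and the Borel--Cantelli lemma now show that $p_n(R,D)\to0$ for almost every sequence of codebooks. Applying this to all rational $R<\RL$ and $D<D_0$ gives the secrecy constraint. \hfill$\blacksquare$

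\end{document}
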